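# The cohomology of punctured cubes, and cup products on locally profinite sets of least size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, in ZFC, all the groups $H^k(X(\kappa_0,\dots,\kappa_n)^-;\mathbb F_2)$. This answers both numbered questions of Schachner and replaces his Theorem A, which needs a correction for $k\ge2$, by a necessary and sufficient condition. In positive degrees the result extends to arbitrary constant coefficients and countably infinite products. We also answer a question of Aoki: the least cardinality of a locally profinite set with a nonzero product of $n$ degree-one classes is exactly $\aleph_n$.

## 1. Introduction

We work in ZFC. A *locally profinite set* is an open subspace of a profinite set. Cohomology means sheaf cohomology. We write $\operatorname{cd}Y$ for the supremum of the degrees in which some abelian sheaf on $Y$ has nonzero cohomology.

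Let $\alpha(D)=D\cup\{\infty\}$ be the one-point compactification of an infinite discrete set $D$. For a family $\vec\kappa=(\kappa_i)_{i\in I}$ of infinite cardinals, or of infinite sets, put
$$X(\vec\kappa)=\prod_{i\in I}\alpha(\kappa_i),\qquad X(\vec\kappa)^-=X(\vec\kappa)\setminus\{(\infty)_{i\in I}\}.$$
We call $X(\vec\kappa)^-$ a *punctured cube*. Throughout, $I$ is nonempty and is finite or countably infinite.

### Previous results

A classical bound, going back to Wiegand [W], says that a locally profinite set covered by $\aleph_m$ compact open sets has cohomological dimension at most $m$. For finite tuples $\kappa_0\le\dots\le\kappa_n$ and coefficients $\mathbb F_2$, the best further results I know are these.

* Aoki [A] proved that $H^n(X(\vec\kappa)^-)\ne0$ if $\kappa_i\ge\aleph_i$ for all $i$. Schachner [S] proved the converse.
* For $0<k<n$, Theorem A of [S] asserts that $H^k\neq0$ if $2^{\kappa_0}\ge\kappa_{n-k+1}$ and $\kappa_{n-k}<\operatorname{cf}\kappa_j$ for all $j>n-k$. See the correction below.
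* For $0<k<n$, [S] also proves that $H^k=0$ if $\kappa_{n-k+1}=\aleph_0$. It proves that $H^k\ne0$ if exactly the last $k+1$ cardinals are uncountable and each of these is smaller than the cofinality of the next.
* Aoki constructed a locally profinite set of cardinality $\aleph_{2n-1}$ with a nonzero product of $n$ degree-one classes. He asked whether a smaller one exists, and [S, §6] records this as open.

Schachner asks whether ZFC decides the vanishing of $H^k(X(\vec\kappa)^-)$ in general. He asks in particular about $H^1$ for the tuples $(\aleph_1,\aleph_2,\aleph_2)$, $(\aleph_2,\aleph_2,\aleph_2)$ and $(\aleph_1,\aleph_2,\aleph_3)$. I know of no later work settling these questions, although I could not search the literature.

### New results

Put $\kappa=\sup_i\kappa_i$, and define $d\in\mathbb N\cup\{\infty\}$ by
$$d=\sup\{k:\text{ there are distinct }i_0,\dots,i_k\in I\text{ with }\kappa_{i_r}\ge\aleph_r\text{ for all }r\le k\}.$$

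**Theorem 1.**

(a) $\operatorname{cd}X(\vec\kappa)^-=d$.

(b) For every integer $1\le k\le d$ and every abelian group $M$, the group $H^k(X(\vec\kappa)^-;M)$ contains a copy of $M^\kappa$ and is a subquotient of $M^\kappa$. For a field $F$, we have $H^k(X(\vec\kappa)^-;F)\cong F^\kappa$.

(c) For a finite tuple $\kappa_0\le\dots\le\kappa_n$,
$$
\dim H^k(X(\vec\kappa)^-;\mathbb F_2)=
\begin{cases}
\kappa_n^{\kappa_0}&\text{if }k=0,\\
2^{\kappa_n}&\text{if }1\le k\le n\text{ and }\kappa_{n-k+r}\ge\aleph_r\text{ for }r=1,\dots,k,\\
0&\text{otherwise.}
\end{cases}
$$

Thus cofinalities and the continuum function play no role in vanishing. Schachner's three groups are all nonzero, of dimensions $2^{\aleph_2}$, $2^{\aleph_2}$ and $2^{\aleph_3}$.

**Theorem 2.** For every finite simplicial complex $K$ of dimension $n$, there is a closed subspace $Y_K\subseteq X(\aleph_0,\dots,\aleph_n)^-$, of cardinality and weight $\aleph_n$, with an embedding of graded rings
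$$H^*(K;R)\hookrightarrow H^*(Y_K;R)$$
for every commutative ring $R$.

Consequently, for $n\ge1$ and $R\neq0$, the least cardinality of a locally profinite set with a nonzero product of $n$ classes in $H^1(-;R)$ is $\aleph_n$. The least weight is also $\aleph_n$. For $R=\mathbb F_2$, the $n$ classes can be taken equal.

The cubes themselves cannot serve in Theorem 2:

**Theorem 3.** In $H^*(X(\vec\kappa)^-;R)$, every product of three classes of positive degree is zero. Every product of two such classes is zero if some $\kappa_i$ equals $\aleph_0$, or if some $\kappa_i$ exceeds the supremum of the others.

I do not determine twofold products in the remaining cases.

### A correction to [S]

Theorem A of [S], as stated in the February 2026 version, is false for $k\ge2$. For example, it gives $H^2(X(\aleph_0,\aleph_0,\aleph_1,\aleph_1)^-)\ne0$. This space is a union of $\aleph_1$ compact open sets, so its $H^2$ vanishes by the classical bound, reproved as Lemma 4 below.

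The gap is in the proposition of [S, §3] stating that coboundaries are constant on a cofinal subset of $\mathcal Q$. The bound $\beta(\vec x,j)$ chosen there also depends on the coordinates of $\vec y$ other than $y_j$. For $k=1$ there are no such coordinates, and that case is contained in Theorem 1. Our proofs use no result of [S].

## 2. Standard tools

Global sections are exact on a profinite set, and cohomology takes topological disjoint unions to products. Hence a disjoint union of profinite sets has cohomological dimension $0$.

Following Aoki, cover $X(\vec\kappa)^-$ by the sets $U_i=\{x:x_i\ne\infty\}$. For finite nonempty $A\subseteq I$, put $U_A=\bigcap_{i\in A}U_i$. Fixing the coordinates in $A$ decomposes $U_A$ into disjoint compact open sets. The same holds for $Y\cap U_A$ whenever $Y$ is closed in $X(\vec\kappa)^-$.

By Leray's theorem [G], $H^*(Y;M)$ is therefore computed by the alternating Čech complex
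$$C^q(Y;M)=\prod_{|A|=q+1}\{\text{locally constant maps }Y\cap U_A\to M\},$$
with differential
$$(\delta f)_{i_0\dots i_{q+1}}=\sum_r(-1)^rf_{i_0\dots\widehat{i_r}\dots i_{q+1}}.$$
For ring coefficients, fix a linear order on $I$. The cup product is then given on increasing tuples by
$$(fg)_{i_0\dots i_{p+q}}=f_{i_0\dots i_p}\,g_{i_p\dots i_{p+q}}.$$

The next three lemmas are known. We include their proofs.

**Lemma 4** (cf. [W]). If a locally profinite set $Y$ is a union of at most $\aleph_m$ compact open sets, where $m<\omega$, then $\operatorname{cd}Y\le m$.

*Proof.* Let $Y$ be open in a profinite set $P$. Every sheaf on $Y$ extends to $P$, and abelian sheaves on $P$ are equivalent to modules over $C(P,\mathbb Z)$ [P]. For open $W\subseteq P$, let $\mathbb Z_W$ be the constant sheaf on $W$ extended by zero. Then $H^q(W;\mathcal F)=\operatorname{Ext}^q(\mathbb Z_W,\mathcal F)$.

We show by induction on $m$ that $\mathbb Z_W$ has projective dimension at most $m$ whenever $W$ is a union of at most $\aleph_m$ compact open sets. If $m=0$, then $W$ is a disjoint union of compact open sets, so $\mathbb Z_W$ is projective.

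If $m>0$, write $W=\bigcup_{\gamma<\omega_m}P_\gamma$ with $P_\gamma$ compact open, and put $W_\beta=\bigcup_{\gamma<\beta}P_\gamma$ for $\beta<\omega_m$. The sheaves $\mathbb Z_{W_\beta}$ form a continuous chain with union $\mathbb Z_W$. Each has projective dimension at most $m-1$, so the successive quotients have projective dimension at most $m$.

Auslander's lemma [Au] states that the union of a continuous well-ordered chain of modules starting at $0$ has projective dimension at most $m$ if all successive quotients do. This completes the induction. ∎

**Lemma 5.** Suppose $Y=V_0\cup\dots\cup V_r$ is an open cover and every intersection of one or more $V_i$ has cohomological dimension at most $m$. Then $\operatorname{cd}Y\le m+r$.

*Proof.* Induct on $r$, the case $r=0$ being trivial. Both $V'=V_1\cup\dots\cup V_r$ and $V_0\cap V'$ have dimension at most $m+r-1$. Apply the Mayer–Vietoris sequence to $V_0\cup V'$. ∎

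**Lemma 6** (the Kuratowski–Sierpiński free-set argument; see [K]). For each $i\le n$, let $S_i\subseteq\prod_{j\le n}\omega_j$ meet every line in the $i$-th coordinate direction in a finite set. Then some point lies in none of the $S_i$.

*Proof.* Choose $t_n,t_{n-1},\dots,t_0$ in that order. Given $t_{i+1},\dots,t_n$, consider the $s\in\omega_i$ such that
$$(s_0,\dots,s_{i-1},s,t_{i+1},\dots,t_n)\in S_i\quad\text{for some }s_0,\dots,s_{i-1}.$$
There are at most $\aleph_{i-1}$ such $s$ if $i>0$, and finitely many if $i=0$. Choose $t_i$ different from all of them. ∎

## 3. Proof of Theorem 2

Call an $n$-dimensional complex $K$ *coloured* if its vertices are partitioned into sets $V_0,\dots,V_n$ so that each simplex has at most one vertex in each $V_i$. A barycentric subdivision is coloured by dimension, so we may assume $K$ is coloured. Order the vertices of each simplex by colour.

Put $D_i=V_i\times\omega_i$, a set of size $\aleph_i$, and call $v$ the *label* of $(v,t)\in D_i$. For $x\in X(D_0,\dots,D_n)^-$, let $\sigma(x)$ be the set of labels of its coordinates other than $\infty$. Define
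$$Y_K=\{x\in X(D_0,\dots,D_n)^-:\sigma(x)\text{ is a simplex of }K\}.$$

All $y$ sufficiently near $x$ satisfy $\sigma(y)\supseteq\sigma(x)$. Hence $Y_K$ is closed, and so it is locally profinite. Its cardinality and weight are at most $\aleph_n$. Both equal $\aleph_n$, because $Y_K$ contains the discrete subspace $\{\infty\}^n\times D_n$.

For $x\in Y_K\cap U_A$, let $\sigma_A(x)$ be the face of $\sigma(x)$ with colour set $A$. It is a locally constant function of $x$. Define a map from simplicial cochains to Čech cochains by
$$\Phi:C^*(K;M)\to C^*(Y_K;M),\qquad(\Phi c)_A(x)=c(\sigma_A(x)).$$
The differentials on the two sides are given by the same formula, so $\Phi$ is a cochain map. For ring coefficients it likewise preserves cup products and the unit.

**Proposition 7.** For every abelian group $M$, the map $\Phi$ is injective on cohomology.

*Proof.* For a simplex $\sigma$ and $t\in\prod_{i\le n}\omega_i$, define $x(\sigma,t)\in Y_K$ as follows. Its $i$-th coordinate is $(v,t_i)$ if $\sigma$ has a vertex $v$ of colour $i$, and is $\infty$ otherwise. If $\sigma$ has colour set $A$, then
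$$(\Phi c)_A(x(\sigma,t))=c(\sigma).$$
This proves injectivity in degree $0$.

Now let $c$ have degree $q\geq1$, and suppose $\Phi c=\delta g$. Let $\sigma$ be a $q$-simplex with colour set $A$, and let $v\in\sigma$ have colour $i$. Fix all coordinates of $t$ except $t_i$. The map
$$\alpha(\omega_i)\to Y_K\cap U_{A\setminus\{i\}},\qquad t_i\mapsto x(\sigma,t),\quad\infty\mapsto x(\sigma\setminus\{v\},t)$$
is continuous. Hence, for all but finitely many $t_i$,
$$g_{A\setminus\{i\}}(x(\sigma,t))=g_{A\setminus\{i\}}(x(\sigma\setminus\{v\},t)).\tag{1}$$

Let $S_i$ be the set of $t$ for which (1) fails for some pair $(\sigma,v)$ with $v$ of colour $i$. Since $K$ is finite, Lemma 6 applies. It gives a single $t$ for which (1) holds for all pairs.

For a $(q-1)$-simplex $\tau$ with colour set $B$, put $b(\tau)=g_B(x(\tau,t))$. If $\sigma=(v_0,\dots,v_q)$ has colour set $A=\{i_0<\dots<i_q\}$, then
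$$c(\sigma)=(\delta g)_A(x(\sigma,t))=\sum_r(-1)^rg_{A\setminus\{i_r\}}(x(\sigma,t))=\sum_r(-1)^rb(\sigma\setminus\{v_r\}).$$
Thus $c=\delta b$. ∎

This proves the first assertion of Theorem 2. Taking $K$ to triangulate the $n$-torus gives $n$ degree-one classes with nonzero product over any $R\ne0$. Taking $K$ to triangulate $\mathbb{RP}^n$ gives $w\in H^1(Y_K;\mathbb F_2)$ with $w^n\ne0$.

Conversely, a locally profinite set of cardinality or weight less than $\aleph_n$ is a union of at most $\aleph_{n-1}$ compact open sets. Its $H^n$ vanishes by Lemma 4. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Write $X=X(\vec\kappa)$ and $X^-=X(\vec\kappa)^-$.

### 4.1. Vanishing above $d$

Suppose $d<\infty$, and put $k=d+1$. There is some $j\le k$ for which
$$L=\{i\in I:\kappa_i\ge\aleph_j\}$$
has at most $k-j$ elements. Otherwise we could successively choose distinct $i_k,i_{k-1},\dots,i_0$ with $\kappa_{i_r}\ge\aleph_r$, contradicting the definition of $d$.

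If $j=0$, then $|I|\le k$. Lemma 5 applied to the sets $U_i$ gives $\operatorname{cd}X^-\le k-1=d$.

If $j\ge1$, put $W=\bigcup_{i\notin L}U_i$. Since $I$ is countable, $W$ is a union of at most $\aleph_{j-1}$ compact open sets of the form $\{x:x_i=s\}$. So $\operatorname{cd}W\le j-1$ by Lemma 4.

For nonempty $A\subseteq L$, fixing the coordinates in $A$ splits $W\cap U_A$ into disjoint open pieces. Each piece is again a union of at most $\aleph_{j-1}$ compact open sets. Thus $\operatorname{cd}(W\cap U_A)\le j-1$, while $\operatorname{cd}U_A=0$. Lemma 5, applied to the cover consisting of $W$ and the $U_i$ with $i\in L$, gives
$$\operatorname{cd}X^-\le(j-1)+|L|\le k-1=d.$$

### 4.2. Many classes in top degree

Fix $k\ge1$ and a coefficient group $M$, which we omit from the notation. On a punctured cube with $k+1$ factors $\alpha(D_r)$, a $k$-cochain is simply an arbitrary function $D_0\times\dots\times D_k\to M$.

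**Lemma 8.** Suppose $|D_r|\ge\aleph_r$ for $0\le r\le k$, and put $\lambda=|D_k|$. There is a homomorphism
$$M^\lambda\to C^k(X(D_0,\dots,D_k)^-),\qquad a\mapsto u_a,$$
such that $u_a$ is a coboundary only when $a=0$.

*Proof.* Let $K$ be the join of $k+1$ two-point sets $V_0,\dots,V_k$. It is a coloured $k$-sphere, and $Y_K$ is the whole punctured cube on the sets $V_r\times\omega_r$.

For $m\in M$, let $c_m$ take the value $m$ on one fixed $k$-simplex and $0$ on the others. It evaluates to $\pm m$ on the fundamental cycle. By Proposition 7, $\Phi c_m$ is a coboundary only if $m=0$.

For $r<k$, choose a copy $D_r'\subseteq D_r$ of $V_r\times\omega_r$. Also choose pairwise disjoint copies $D_k^\gamma\subseteq D_k$ of $V_k\times\omega_k$, for $\gamma<\lambda$. Define $u_a$ to be $\Phi c_{a(\gamma)}$ on
$$D_0'\times\dots\times D_{k-1}'\times D_k^\gamma$$
for each $\gamma$, and $0$ elsewhere. Restriction to each of these subcubes is a cochain map. So if $u_a$ is a coboundary, every $a(\gamma)$ is zero. ∎

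### 4.3. Extension from a diagonal

The next lemma moves top-degree classes into intermediate degrees. Cocycles supported on a diagonal appear in [S, §3]. Here we detect them by restricting back to that diagonal, which requires no counting argument.

**Lemma 9.** Let $b_0,\dots,b_k\in I$ be distinct, and let $N\subseteq\omega$ be infinite. Put
$$B=\{b_1,\dots,b_k\},\qquad Q=X(N,\kappa_{b_1},\dots,\kappa_{b_k})^-.$$
There are a cochain map $\rho:C^*(X^-)\to C^*(Q)$ and a homomorphism $E:C^k(Q)\to C^k(X^-)$ with the following properties.

1. $\delta Eu=0$ and $\rho Eu=u$ for all $u$.
2. $(Eu)_A=0$ unless $A\supseteq B$. Every component of $Eu$ vanishes at points with $x_{b_0}\notin N$.
3. $\rho f$ depends only on the values of the components of $f$ at points with $x_{b_0}\in N\cup\{\infty\}$.

*Proof.* Put $J=I\setminus B$. Define a continuous map $e:Q\to X^-$ by
$$e(t,y_1,\dots,y_k)_j=t\quad(j\in J),\qquad e(t,y_1,\dots,y_k)_{b_r}=y_r\quad(1\le r\le k).$$
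It sends the $r$-th member of the standard cover of $Q$ into $U_{b_r}$, for $0\le r\le k$. Therefore
$$(\rho f)_{r_0\dots r_q}=f_{b_{r_0}\dots b_{r_q}}\circ e$$
defines a cochain map satisfying property 3.

Choose finite sets $J_0\subseteq J_1\subseteq\cdots$ with union $J$ and $b_0\in J_0$. If $J$ is finite, one can take every $J_t=J$. For $t\in N$, put
$$O_t=\{x\in X:x_j=t\text{ for all }j\in J_t\}.$$
These sets are clopen and pairwise disjoint.

For each $j\in J$, the family $(O_t)$ is locally finite on $U_j$. Indeed, for $s\in\kappa_j$, the open set $\{x:x_j=s\}$ meets $O_t$ only if $t=s$ or $j\notin J_t$, and this leaves finitely many $t$.

Given $u\in C^k(Q)$, define a function on $U_B$ by
$$\tilde u(x)=\begin{cases}u(t,x_{b_1},\dots,x_{b_k})&\text{if }x\in O_t\text{ for some }t\in N,\\0&\text{otherwise.}\end{cases}$$
By local finiteness, $\tilde u$ is locally constant on $U_j\cap U_B$ for each $j\in J$. Define the alternating cochain $Eu$ by
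$$(Eu)_{j\,b_1\dots b_k}=\tilde u|_{U_j\cap U_B}\qquad(j\in J),$$
with zero components on index sets not containing $B$. Property 2 is immediate.

On an index set not containing $B$, every term of $\delta Eu$ is zero. On a tuple $(j,j',b_1,\dots,b_k)$, its value is $\tilde u-\tilde u=0$. So $Eu$ is a cocycle. Finally, $e(t,y)\in O_t$ for $t\in N$, which gives $\rho Eu=u$. ∎

### 4.4. Proof of (a) and (b)

Let $1\le k\le d$. We first choose an index $b_0$ and a nonempty, at most countable family of pairwise disjoint $k$-element sets
$$B_l=\{b_{l,1},\dots,b_{l,k}\}\subseteq I\setminus\{b_0\}$$
such that $\kappa_{b_{l,r}}\ge\aleph_r$ and the cardinals $\lambda_l=\kappa_{b_{l,k}}$ have sum $\kappa$.

* Suppose the supremum $\kappa$ is attained, as it is for finite $I$. Take witnesses $i_0,\dots,i_k$ to $k\le d$. By replacing $i_k$, or swapping it with another witness, arrange that $\kappa_{i_k}=\kappa$. Use $b_0=i_0$ and the single set $\{i_1,\dots,i_k\}$.
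* Otherwise $\kappa\ge\aleph_\omega$. Choose a sequence of indices whose cardinals are at least $\aleph_k$, strictly increasing, and cofinal in $\kappa$. Let $b_0$ be its first term, and cut the rest into consecutive blocks of length $k$.

Choose pairwise disjoint infinite sets $N_l\subseteq\omega$. Lemma 9, applied to $b_0$, $B_l$ and $N_l$, gives $Q_l$, $\rho_l$ and $E_l$. Properties 2 and 3 imply that $\rho_{l'}E_l=0$ for $l'\ne l$.

For $a=(a_l)\in\prod_lM^{\lambda_l}\cong M^\kappa$, let $u_{a_l}\in C^k(Q_l)$ be given by Lemma 8, and put
$$f_a=\sum_lE_lu_{a_l}.$$
This sum is finite in each component, because a finite index set contains only finitely many $B_l$. Hence $f_a$ is a cocycle, and $\rho_lf_a=u_{a_l}$ for every $l$.

If $f_a$ is a coboundary, then so is every $u_{a_l}$, and therefore $a=0$. We have constructed an embedding
$$M^\kappa\hookrightarrow H^k(X^-;M).$$
Together with §4.1, this proves (a).

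For the upper bound in (b), note that the points of $U_A$ with only finitely many coordinates different from $\infty$ form a dense set of size $\kappa$. A locally constant function is determined by its values on this set. There are at most countably many $A$, so $C^k(X^-;M)$ embeds in $M^\kappa$. Thus $H^k(X^-;M)$ is a subquotient of $M^\kappa$.

When $M=F$ is a field, all these maps are $F$-linear. The two bounds then give $\dim_F H^k=\dim_F F^\kappa$. This proves (b).

### 4.5. Proof of (c)

For a weakly increasing finite tuple, $k\le d$ holds exactly when the last $k+1$ indices are witnesses. That is, it holds exactly when $k\le n$ and $\kappa_{n-k+r}\ge\aleph_r$ for all $r\le k$. The dimension of an infinite $\mathbb F_2$-vector space equals its cardinality. So (a) and (b) give (c) for $k\ge1$.

For $k=0$, we count the clopen subsets of $X^-$. The dense set $U_0$ is a disjoint union of $\kappa_0$ compact open sets, each with at most $\kappa_n$ clopen subsets. This gives the upper bound $\kappa_n^{\kappa_0}$. If $n=0$, the space is discrete and the bound is attained.

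If $n\ge1$, there are $\kappa_n^{\kappa_0}$ injections $g:\kappa_0\to\kappa_n$. They give distinct sets
$$\{(t,\dots,t,g(t)):t\in\kappa_0\}.$$
Each consists of isolated points and meets every open set $\{x:x_i=s\}$, $s\in\kappa_i$, at most once. Each is therefore clopen in $X^-$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

We may assume $|I|\ge2$. Single out any index, call it $0$, and put it first in the order on $I$. We do not assume that $\kappa_0$ is the smallest cardinal. Identify $Z=X((\kappa_i)_{i\ne0})^-$ with the face $x_0=\infty$ of $X^-$. All coefficients are in $R$.

Separate the components of a cochain according to whether their index set contains $0$. A cochain of degree $p\ge1$ on $X^-$ then becomes a pair $(f,a)$, where:

* $(f_t)_{t\in\alpha(\kappa_0)}$ is a *continuous family* in $C^p(Z)$, meaning that each component is jointly locally constant in $(t,z)$;
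* $(a_t)_{t\in\kappa_0}$ is an arbitrary family in $C^{p-1}(Z)$.

In positive degrees, the formulas of §2 read
$$\delta(f,a)=(\delta f,\ f-\delta a),\qquad(f,a)(g,b)=(fg,\ ag).$$
Let $\xi=[(f,a)]$ and $\eta=[(g,b)]$ have degrees $p,q\ge1$. Then all $f_t$ and $g_t$ are cocycles, and $f_t=\delta a_t$ and $g_t=\delta b_t$ for $t\ne\infty$.

**Step 1. If $\eta|_Z=0$, then $\xi\eta=0$.**

Write $g_\infty=\delta c$. Extend $c$ to a cochain on $X^-$ independently of $x_0$, with zero components on index sets containing $0$. After subtracting its coboundary from $(g,b)$, we may assume $g_\infty=0$.

Put $h_t=a_tg_t$ for $t\neq\infty$, and $h_\infty=0$. This family is continuous, because each component of $g$ vanishes near each point $(\infty,z)$ of its domain. We have $\delta(h,0)=(fg,ag)$, as required.

**Step 2. We always have $(\xi\eta)|_Z=0$.**

We use a cochain version of the familiar telescope argument for products of phantom maps; compare [BS, §11]. For $m\in\omega\subseteq\kappa_0$, put
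$$s_m=(-1)^p(f_{m+1}-f_m)b_{m+1}+a_m(g_{m+1}-g_m).$$
The Leibniz rule gives $\delta s_m=f_{m+1}g_{m+1}-f_mg_m$.

By continuity of $f$ and $g$, each point in the domain of a given component has a neighbourhood on which that component of $s_m$ vanishes for all large $m$. Therefore
$$h_m=a_0g_0+\sum_{l<m}s_l\qquad(m\in\omega\cup\{\infty\})$$
is a well-defined continuous family over $\alpha(\omega)$. It satisfies $\delta h_m=f_mg_m$ for finite $m$, and hence for $m=\infty$. This proves Step 2.

For any third class $\zeta$ of positive degree, Step 1 applied to $\zeta$ and $\xi\eta$ now gives $\zeta\xi\eta=0$.

**Step 3. If $\kappa_0=\aleph_0$, then $\xi\eta=0$.**

In this case the family $h$ of Step 2 is defined on all of $\alpha(\kappa_0)$. For finite $m$, put
$$c_m=(-1)^p\sum_{l<m}(a_{l+1}-a_l)b_{l+1}.$$
The Leibniz rule gives
$$\delta(c_{m+1}-c_m)=s_m-(a_{m+1}g_{m+1}-a_mg_m).$$
Summing, we get $\delta c_m=h_m-a_mg_m$. Hence $\delta(h,c)=(fg,ag)$.

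**Step 4. If $\kappa_0>\mu:=\sup_{i\ne0}\kappa_i$, then $\xi\eta=0$.**

The cochain $g_\infty$ has at most countably many components, and the domain of each has a dense subset of size at most $\mu$. At each point of these dense sets, the corresponding components of $g_t$ and $g_\infty$ agree for all but finitely many $t$.

Since $\kappa_0>\mu$, some $t\in\kappa_0$ avoids all these exceptions. Then $g_\infty=g_t=\delta b_t$, so $\eta|_Z=0$ and Step 1 applies.

The distinguished index was arbitrary, so Theorem 3 follows. ∎
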